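\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\kh}{\varkappa}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\HFL}{\widehat{\operatorname{HFL}}}
\newcommand{\HF}{\widehat{\operatorname{HF}}}
\newcommand{\SFH}{\operatorname{SFH}}
\newcommand{\Sq}{\operatorname{Sq}^2}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[A sharp bound for strong inversions]{A sharp lower bound for the Khovanov invariant\\ of a strong inversion}
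\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watson associated a graded vector space $\kh(K,h)$ with each strongly invertible knot and showed that it vanishes only for the trivial knot. We strengthen this to the sharp inequality $\dim\kh(K,h)\ge 2(\dim\HFK(K)-1)$. The main ingredient is a proof of Watson's structure conjecture for $\kh$. We then determine all strongly invertible knots with $\dim\kh\le 8$; in particular, $\kh$ detects the trefoil, the figure eight, and the torus knots $T_{2,5}$ and $T_{3,4}$. In the other direction, we construct hyperbolic knots with two inequivalent strong inversions that $\kh$ does not distinguish.
\end{abstract}

\maketitle

A strong inversion $h$ on a knot $K\subset S^3$ presents the exterior of $K$ as the two-fold branched cover of a tangle $T$. It also presents each surgery $S^3_r(K)$ as the two-fold branched cover of a rational closure $T(r)$. From the reduced Khovanov homology of the links $T(n)$, Watson \cite{Wat} extracted a finite-dimensional bigraded vector space $\kh(K,h)$. His main theorem is that $\kh(K,h)=0$ if and only if $K$ is trivial. This paper is about how large $\kh$ must be, and about which knots it determines. Coefficients are in $\bF=\bZ/2\bZ$ throughout.

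\subsection*{Earlier work}
Watson made three conjectures about $\kh$. Two are false: $\dim\kh(K,h)$ can depend on $h$ \cite{KWZstrong}, and L-space knots need not have thin $\kh$ \cite{BKM,KT}. The remaining one \cite[Conjecture 28]{Wat} says that $\kh$ is a direct sum of shifted copies of the space $V$ which lies in a single diagonal grading and has one generator in each of the homological degrees $0,2,3,5$.

Kotelskiy, Watson and Zibrowius \cite{KWZstrong} described $\kh$ in terms of the special components of their multicurve invariant of $T$. They verified the conjecture through nine crossings, and refined it to a conjecture on the lengths of these components. They later classified the possible components \cite{KWZlinear,KWZmut}. That classification allows special components of every even length, while the conjecture calls for lengths divisible by four. To our knowledge the conjecture has remained open, and $\kh$ was not known to detect any non-trivial knot.

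\subsection*{Results}
Our first result is a quantitative form of Watson's theorem.

\begin{theorem}\label{thm:bound}
Every strongly invertible knot satisfies
\[\dim\kh(K,h)\ \ge\ 2\big(\dim\HFK(K)-1\big).\]
Equality holds for the torus knots $T_{2,2g+1}$, so the bound is optimal for every value of $\dim\HFK(K)$.
\end{theorem}

The factor $2$ comes from the next theorem, which proves Watson's conjecture and its refinement in \cite{KWZstrong}.

\begin{theorem}\label{thm:four}
For every Conway tangle, each special component of the Khovanov multicurve over $\bF$ has length divisible by four. Consequently $\kh(K,h)$ is a direct sum of shifted copies of $V$, and $\dim\kh(K,h)\equiv 0\bmod 4$.
\end{theorem}

The first two non-zero values of $\dim\kh$ can be described completely.

\begin{theorem}\label{thm:small}
Up to mirror image,
\begin{enumerate}
\item $\dim\kh(K,h)=4$ if and only if $K$ is the trefoil;
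\item $\dim\kh(K,h)=8$ if and only if $K$ is the figure eight, $T_{2,5}$ or $T_{3,4}$.
\end{enumerate}
Each of the resulting eight strongly invertible knots is determined, among all strongly invertible knots, by the graded vector space $\kh$.
\end{theorem}

Knot Floer homology does not detect $T_{3,4}$, since it takes the same value on the $(2,3)$-cable of the trefoil. So this case needs more than Theorem \ref{thm:bound}.

Watson asked whether $\kh$ separates the strong inversions on a prime knot \cite[Question 19]{Wat}. The question was repeated for hyperbolic knots in \cite{KWZstrong}, where no failure was found through nine crossings. The answer is no.

\begin{theorem}\label{thm:same}
There are infinitely many hyperbolic knots $K$ with inequivalent strong inversions $h_1,h_2$ such that $\kh(K,h_1)\cong\kh(K,h_2)$ as absolutely bigraded vector spaces.
\end{theorem}

\subsection*{Organization}
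Section \ref{sec:Kh} collects background. Theorems \ref{thm:four}, \ref{thm:bound}, \ref{thm:small} and \ref{thm:same} are proved in Sections \ref{sec:structure}, \ref{sec:bound}, \ref{sec:small} and \ref{sec:same}, respectively. Section \ref{sec:questions} records two questions.

\section{Khovanov homology}\label{sec:Kh}

We use the gradings of \cite{Wat}: homological $u$, quantum $q$, and diagonal $\delta=u-q$. The rational tangle of slope $r$ is $Q_r$, and $T(r)$ is obtained by gluing $Q_{-r}$ to $T$.

\subsection{Multicurves}
Let $T$ be a Conway tangle with a distinguished end $*$. By \cite{KWZ}, Bar-Natan's invariant \cite{BN} of $T$ can be written as a complex $\cD(T)$ over a category with two objects, $\bullet=Q_0$ and $\circ=Q_\infty$. The morphisms are generated by the saddles $S$ and by the dots $D$ on the arcs that miss $*$, subject to $DS=SD=0$. Let $\cD_1(T)$ be the cone of $H=D+S^2$ acting on $\cD(T)$. This is the algebraic form of the Khovanov multicurve.

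For a complex $C$ over this category, let $\cK_r(C)$ be the result of gluing on $Q_{-r}$ and taking reduced Bar-Natan homology. The functor $\cK_r$ is additive, and $\cK_r(\cD_1(T))=\Khr(T(r))$. By the locality of Bar-Natan's construction, maps supported in the glued tangle are natural in $C$. This applies to the skein maps $f_n\colon\cK_{n+1}\to\cK_n$, whose cone is $\cK_\infty$.

\begin{theorem}[\cite{KWZ,KWZlinear,KWZmut}; see also {\cite[Section 2]{KLMWZ}}]\label{thm:KWZ}
Up to homotopy, $\cD_1(T)$ is uniquely a direct sum of shifted copies of the rational complexes $\br_n(s)$ and the special complexes $\bs_{2n}(s)$, where $n\ge1$ and $s\in\mathbb{Q}\cup\{\infty\}$. The subscript is the length and $s$ is the slope. Twisting the ends of $T$ changes the slopes accordingly and preserves types and lengths.

For a summand $C$ of length $\ell$ and slope $s\ne r$ we have $\dim\cK_r(C)=\ell\,\Delta(r,s)$, where $\Delta$ is the distance between slopes. If $s=r$, this dimension is $2$ for rational $C$ and $0$ for special $C$.
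\end{theorem}

Here $\br_1(s)=\cD_1(Q_s)$, and $\bs_{2n}(\infty)$ is the following complex, with $2n$ objects $\circ$ in each row. (In \cite{KWZstrong} it is called $\bs_n(\infty)$.)
\begin{equation}\label{eq:special}
\begin{array}{ccccccccccc}
\bullet&\xrightarrow{S}&\circ&\xrightarrow{D}&\circ&\xrightarrow{S^2}&\cdots&\xrightarrow{D}&\circ&\xrightarrow{S}&\bullet\\
\big\downarrow{\scriptstyle D}&&&&&&&&&&\big\downarrow{\scriptstyle D}\\
\bullet&\xrightarrow{S}&\circ&\xrightarrow{D}&\circ&\xrightarrow{S^2}&\cdots&\xrightarrow{D}&\circ&\xrightarrow{S}&\bullet
\end{array}
\end{equation}

\begin{lemma}\label{lem:special}
The space $\cK_0(\bs_{2n}(\infty))$ lies in a single $\delta$-grading. Up to a shift, its Poincar\'e polynomial in the homological grading is $(1+t^3)(1+t^2+\dots+t^{2n-2})$.
\end{lemma}

\begin{proof}
Up to a shift, $\cK_0(C)$ is the homology of $\operatorname{Hom}(\bullet,C)$. A basis consists of $1,D^j,S^{2j}$ at each $\bullet$ and $S^{2j-1}$ at each $\circ$, for $j\ge1$. The classes that survive are $D$ at the lower left corner, $1$ at the lower right corner, and $S$ at the target of each arrow $S^2$. They have the same $\delta$-grading. With the upper left corner in degree $0$, their degrees are $1,3,\dots,2n-1$ and $4,6,\dots,2n+2$.
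\end{proof}

\subsection{Quotient tangles}
Let $T$ be the quotient tangle of $(K,h)$, framed so that $T(r)$ is the branch set of $S^3_r(K)$. Then $T(\infty)$ is the trivial knot. By definition, $\kh(K,h)$ is the inverse limit of the system $(\Khr(T(n)),f_n)$ modulo the sequences that vanish for $n\ll0$. The following description is that of \cite{KWZstrong}.

\begin{proposition}\label{prp:quotient}
There are an integer $k$ and a sum $\mathbf{S}=\bs_{2n_1}(\infty)\oplus\dots\oplus\bs_{2n_m}(\infty)$ of shifted special complexes such that $\cD_1(T)\simeq\br_1(k)\oplus\mathbf{S}$. Moreover $\kh(K,h)\cong\cK_0(\mathbf{S})$, we have $|k|=|\chi_\delta\,\kh(K,h)|$, and
\begin{equation}\label{eq:dim}
\dim\Khr(T(n))=\dim\kh(K,h)+|n-k|\qquad\text{for integers }n\neq k.
\end{equation}
\end{proposition}

\begin{proof}
The decomposition is forced by $\dim\cK_\infty(\cD_1(T))=1$ and Theorem \ref{thm:KWZ}. The inverse system splits accordingly. On $\mathbf{S}$ every $f_n$ is an isomorphism, since $\cK_\infty(\mathbf{S})=0$. On $\br_1(k)$ we get the system of the trivial knot, reindexed, and this contributes nothing \cite[Theorem 1]{Wat}. This identifies $\kh$ and gives \eqref{eq:dim}. Finally, $\chi_\delta\Khr(T(0))=\pm\det T(0)=0$, and the rational summand contributes the Euler characteristic of the $(2,k)$-torus link, which is $\pm k$.
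\end{proof}

\section{The structure of special components}\label{sec:structure}

Let $T$ be any Conway tangle. The diagrams $T(1)$ and $T(-1)$ differ only at the added crossing $c_0$. There the complex is $\bullet\to\circ$ for $T(1)$ and $\circ\to\bullet$ for $T(-1)$. We have two chain maps from the first to the second. The map $\iota$ is the identity on $\bullet$ and zero on $\circ$, so it induces $f_{-1}f_0$. The map $\alpha$ is $D$ on $\circ$ and zero on $\bullet$. If gradings are aligned so that $\iota$ has homological degree $0$, then $\alpha$ has degree $-2$.

\begin{proposition}\label{prp:weyl}
There are a field $\bK\supset\bF$ and additive endomorphisms $\Phi$ of $\Khr(T(1))\otimes\bK$ and $\Khr(T(-1))\otimes\bK$ such that
\[\Phi\iota=\iota\Phi\qquad\text{and}\qquad\Phi\alpha+\alpha\Phi=\iota.\]
\end{proposition}

We construct $\Phi$ on the spanning tree complex of Roberts \cite{Rob}, in the form given by Jaeger \cite{Jae}. The relation sought was suggested by the $\mathfrak{sl}_2$-action on triply graded homology \cite{GHM}, but nothing from that theory is used.

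\subsection{The spanning tree model}
Choose a diagram of $T$ in which every other component crosses the strand ending at $*$. Consider the four-valent graph underlying $T(\pm1)$. Let $e_*$ be its edge at $*$, and let $e'$ be the edge joined to $e_*$ by the $\bullet$-smoothing at $c_0$. Call a circle in a resolution \emph{unmarked} if it does not contain $e_*$.

The reduced Khovanov complex assigns to a resolution the algebra $\bF[x_C]/(x_C^2)$ on its unmarked circles $C$. Write $x_e$ for the variable of the circle through the edge $e$, or $0$ for the marked circle. A merge identifies two variables, and a split multiplies by the sum of two variables. The map $\alpha$ is multiplication by $x_{e'}$.

Take a variable $w_e$ for each edge. Impose the relations that the variables along each component of $T$ sum to zero, and let $\bK$ be the fraction field of the resulting polynomial ring. The \emph{weight} of a circle is $w_C=\sum_{e\subset C}w_e$. It vanishes only if the edges of $C$ form a union of components of $T$. This is impossible for an unmarked circle, because both smoothings of a crossing with the strand of $*$ lead onto that strand.

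Add $\sum_e w_ex_e$ to the Khovanov differential $d$. We recall Jaeger's argument that this does not change the complex. The reversed saddle $\lambda_c$ at a crossing $c\neq c_0$ satisfies $d\lambda_c+\lambda_cd=x_e+x_f$, where $e,f$ are opposite edges at $c$. Also $\lambda_c^2=\lambda_cd\lambda_c=0$, and $\lambda_c$ commutes with $\iota$ and with all $x_e$. So conjugation by $1+w\lambda_c$ moves the weight $w$ from $e$ to $f$. Moving all the weights on each component of $T$ to one edge cancels them. Hence the twisted and untwisted complexes over $\bK$ are isomorphic, compatibly with $\iota$ and $\alpha$.

On a disconnected resolution, $\sum w_Cx_C$ is acyclic. A contraction is $\eta=w_C^{-1}\partial/\partial x_C$, for any chosen unmarked circle $C$. Homological perturbation therefore reduces both complexes to the $\bK$-vector space with basis the set $\cR=\cR_\bullet\sqcup\cR_\circ$ of connected resolutions. The subscript is the smoothing at $c_0$.

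Suppose that $R,R'\in\cR$ differ at exactly two crossings. Each of the two resolutions between them has one unmarked circle. We write $a,b$ for the weights of these circles. We put $\epsilon_a=1$ if the first circle contains $e'$ and $\epsilon_a=0$ otherwise, and define $\epsilon_b$ in the same way. Call $R\to R'$ a \emph{face} of a cube of resolutions if both crossings are changed from their $0$- to their $1$-smoothing.

\begin{lemma}\label{lem:model}
On the reduced complexes:
\begin{enumerate}
\item the differential $d_\pm$ of $T(\pm1)$ has the entry $a^{-1}+b^{-1}$ for each face of its cube;
\item $\iota$ is the projection onto the span of $\cR_\bullet$;
\item $\alpha$ has the entry $\epsilon_aa^{-2}+\epsilon_bb^{-2}$ for each pair $R\to R'$ that is a face of either cube. It also has the diagonal entry $w_C^{-2}$ for each $R\in\cR_\bullet$, where $C$ is the unmarked circle created by changing the smoothing at $c_0$.
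\end{enumerate}
All other entries vanish.
\end{lemma}

\begin{proof}
Let $i$ and $p$ be the inclusion of and projection onto the connected resolutions. The differential is $\sum_j p\,d(\eta d)^ji$, and a chain map $f$ becomes $\sum_{j,l}p(d\eta)^jf(\eta d)^li$. Since $\eta^2$, $\eta i$ and $p\eta$ vanish and $\iota$ commutes with $\eta$, we get (2).

For (1) and (3), follow the polynomial degree in the $x_C$. It is raised by one by a split or by $\alpha$, is preserved by a merge, and is lowered by one by $\eta$. So it is zero after each $\eta$, and a merge followed by $\eta$ gives zero. Thus a non-zero term contains at most one merge, and it contains as many splits as merges. Also $\alpha i=p\alpha=0$. The only terms are therefore $p\,d\eta d\,i$ and $p\,d\eta\alpha\eta d\,i$. A path through a resolution with unmarked circle $C$ contributes $w_C^{-1}$ to the first. It contributes $w_C^{-2}$ to the second if $e'\subset C$, which forces the $\circ$-smoothing at $c_0$. Listing these paths gives the result. The diagonal entries come from changing $c_0$ in the first cube and changing it back in the second.
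\end{proof}

\begin{lemma}\label{lem:quadratic}
There are elements $\Omega_R,G_R\in\bK$, for $R\in\cR$, such that $G_R=0$ for $R\in\cR_\bullet$ and
\[\Omega_R+\Omega_{R'}=ab,\qquad G_R+G_{R'}=\epsilon_ab+\epsilon_ba\]
whenever $R$ and $R'$ differ at exactly two crossings.
\end{lemma}

\begin{proof}
We treat the $w_e$ as independent and impose the relations at the end. Colour the regions of the diagram black and white. Root the two Tait graphs at the regions adjacent to $e_*$. The \emph{charge} of a region is the sum of $w_e$ over its boundary.

A connected resolution $R$ is a pair of complementary spanning trees. Let $i_R$ be the $1$-chain supported on the black tree whose boundary is the charge at every vertex but the root. Define $j_R$ in the same way from the white tree. Both are vectors indexed by the crossings, and $i_R\cdot j_R=0$ because their supports are disjoint. A sum of two of the $i_R$ is a cycle in the black graph. A sum of two of the $j_R$ is a cycle in the dual graph. Such cycles are orthogonal.

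Fix $R_0\in\cR_\bullet$, which exists because the diagram of $T$ is connected. Put $\Omega_R=i_R\cdot j_{R_0}$. Expand $(i_R+i_{R_0})\cdot(j_{R'}+j_{R_0})=0$. For $R'=R$ this gives $\Omega_R=i_{R_0}\cdot j_R$, and then in general it gives
\[\Omega_R+\Omega_{R'}=i_R\cdot j_{R'}.\]

Suppose the black tree of $R'$ is obtained from that of $R$ by removing $c$ and adding $c'$. Then the supports of $i_R$ and $j_{R'}$ meet at most in $c$. The coefficient $i_R(c)$ is the total charge of the black regions cut off from the root by removing $c$. These regions are bounded by the unmarked circle of one intermediate resolution, so $i_R(c)$ is its weight. In the same way $j_{R'}(c)$ is the weight for the other intermediate resolution. Hence $\Omega_R+\Omega_{R'}=ab$.

Put $G_R=\partial\Omega_R/\partial w_{e'}$. The second identity is the derivative of the first. Within $\cR_\bullet$ we have $\epsilon_a=\epsilon_b=0$, and any two members of $\cR_\bullet$ are connected by exchanges of edges within $\cR_\bullet$. So $G_R=G_{R_0}=0$ there.
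\end{proof}

\subsection{A Steenrod square}

\begin{proof}[Proof of Proposition \ref{prp:weyl}]
The substitution $w_e\mapsto w_e+\varepsilon w_e^2$ respects $\bF$-linear relations. So it defines a ring homomorphism $\bK\to\bK[\varepsilon]/(\varepsilon^3)$. Let $\Sq(\lambda)$ be the coefficient of $\varepsilon^2$ in the image of $\lambda$. For a non-zero weight $a$,
\[a^{-1}\mapsto a^{-1}+\varepsilon+\varepsilon^2a,\qquad a^{-2}\mapsto a^{-2}+\varepsilon^2.\]
Thus the image of an entry $\mu$ of $d_\pm$, $\iota$ or $\alpha$ has no term linear in $\varepsilon$. It follows that $\Sq(\mu\lambda)=\Sq(\mu)\lambda+\mu\Sq(\lambda)$ for all $\lambda\in\bK$. On both reduced complexes define
\[\Phi(\lambda R)=\big(\Sq(\lambda)+\Omega_R\lambda\big)R.\]
If $N$ is one of $d_\pm,\iota,\alpha$, then $\Phi N+N\Phi$ is $\bK$-linear, with entries $\Sq(N_{RR'})+(\Omega_R+\Omega_{R'})N_{RR'}$.

For $N=d_\pm$ these entries are $(a+b)+ab(a^{-1}+b^{-1})=0$, so $\Phi$ is a chain map. For $N=\iota$ they also vanish. For $N=\alpha$ the diagonal entries are $1$ on $\cR_\bullet$ and $0$ on $\cR_\circ$. The entry for a face is
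\[\epsilon_a+\epsilon_b+ab\,(\epsilon_aa^{-2}+\epsilon_bb^{-2})=(\epsilon_ab+\epsilon_ba)(a^{-1}+b^{-1})=(G_R+G_{R'})(a^{-1}+b^{-1}).\]
Let $G$ be the diagonal matrix with entries $G_R$. It vanishes on $\cR_\bullet$. Faces from $\cR_\bullet$ to $\cR_\circ$ occur only in $d_+$, those from $\cR_\circ$ to $\cR_\bullet$ occur only in $d_-$, and the others occur in both. Therefore
\[\Phi\alpha+\alpha\Phi=\iota+d_-G+Gd_+ ,\]
and we pass to homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $C$ be a special summand of $\cD_1(T)$ of length $2n$. After twisting $T$ we may assume that its slope is $\infty$. Then $\iota\colon\cK_1(C)\to\cK_{-1}(C)$ is an isomorphism. Let $W_\pm$ be the part of $\cK_{\pm1}(C)\otimes\bK$ in even homological degree. By Lemma \ref{lem:special}, $\dim_\bK W_\pm=n$.

The spaces $W_\pm$ are direct summands of $\Khr(T(\pm1))\otimes\bK$, and both $\iota$ and $\alpha$ respect the splittings. So the relations of Proposition \ref{prp:weyl} still hold when $\Phi$ is restricted to $W_\pm$ and followed by projection to $W_\pm$. The map $U=\iota^{-1}\alpha$ on $W_+$ is linear, and it is nilpotent because it has degree $-2$. It satisfies $\Phi U+U\Phi=1$. In particular $\Phi$ commutes with $U^2$.

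A Jordan block of $U$ of size $2j+1$ would give a vector $v$ with $U^{2j+1}v=0$ and $U^{2j}v\notin\operatorname{im}U^{2j+1}$. But then
\[U^{2j}v=(\Phi U+U\Phi)U^{2j}v=U^{2j+1}\Phi v.\]
So all Jordan blocks have even size, and $n$ is even.

For even $n$ the polynomial in Lemma \ref{lem:special} equals $(1+t^2+t^3+t^5)(1+t^4+\dots+t^{2n-4})$. The statement about $\kh$ now follows from Proposition \ref{prp:quotient}.
\end{proof}

Since $|k|=|\chi_\delta\,\kh|$, it also follows that the slope $k$ is divisible by four. This answers another question of \cite{KWZstrong}. A dimension formula of the same shape as \eqref{eq:dim} holds in framed instanton homology over $\bF$ \cite{GME}.

\section{The rank inequality}\label{sec:bound}

Grigsby and Wehrli \cite[Section 5]{GW} associate a homology group $\operatorname{SKh}(T)$ with a tangle in $D^2\times I$ that has equally many ends on the two discs. It is defined from the cube of resolutions by discarding each resolution in which an arc returns to the disc where it began, and setting the variables of the remaining arcs to zero. Their spectral sequence shows that $\dim\operatorname{SKh}(T)$ is at least the dimension of the sutured Floer homology of the two-fold branched cover.

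\begin{proof}[Proof of Theorem \ref{thm:bound}]
View the quotient tangle in $D^2\times I$ as in \cite{Wat}, so that $\bullet$ is the trivial braid and $\circ$ turns back. The branched cover is the exterior of $K$ with two meridional sutures. Hence $\dim\operatorname{SKh}(T)\ge\dim\HFK(K)$.

The complex defining $\operatorname{SKh}(T)$ is obtained from $\cD(T)$ by the functor that sends $\bullet$ to $\bF$ and sends $\circ$, $S$ and $D$ to zero. This functor kills $H$, so it takes $\cD_1(T)$ to two copies of that complex. Apply it instead to the decomposition in Proposition \ref{prp:quotient}. The resulting differential is zero, so we only have to count objects $\bullet$. There are two in $\br_1(k)$, and by \eqref{eq:special} there are four in each special summand. Thus $\dim\operatorname{SKh}(T)=1+2m$. Theorem \ref{thm:four} now gives
\[\dim\kh(K,h)=\sum_{i=1}^m2n_i\ \ge\ 4m\ \ge\ 2\big(\dim\HFK(K)-1\big).\]

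For $K=T_{2,2g+1}$ the right-hand side is $4g$, and $\dim\kh\le4g+1$ by \cite[Theorem 18]{Wat}. As $\dim\kh$ is even, equality holds.
\end{proof}

\section{Detecting small knots}\label{sec:small}

\subsection{Reduction to one case}
Knot Floer homology has dimension $1$ only for the trivial knot, and dimension $3$ only for the trefoils \cite{HW}. We need the following consequence of known results in dimension $5$.

\begin{lemma}\label{lem:five}
Let $J$ be a knot of genus $g$ with $\dim\HFK(J)=5$. Up to mirror image, one of the following holds.
\begin{enumerate}
\item[(a)] $J$ is the figure eight.
\item[(b)] $g\ge2$, and $\HFK(J)$ has generators $a_g,a_{g-1},a_0,a_{1-g},a_{-g}$, indexed by Alexander grading, in Maslov gradings $0,-1,-2,1-2g,-2g$. The vertical arrows are $a_{g-1}\to a_0$ and $a_{1-g}\to a_{-g}$.
\item[(c)] $g\ge2$, $\Delta_J=1$, and $\HFK(J)$ has dimensions $2,1,2$ in Alexander gradings $g,0,-g$.
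\end{enumerate}
In cases (a) and (b), $\det J\in\{3,5\}$.
\end{lemma}

\begin{proof}
By symmetry the top group has dimension $1$ or $2$. If it has dimension $2$, then $\Delta_J(1)=1$ forces $\Delta_J=1$. The genus one knots with two-dimensional top group are classified in \cite{BS}, and none has trivial Alexander polynomial. This gives (c).

Otherwise $J$ is fibred \cite{Ni}, and $g=1$ gives (a). Let $g\ge2$. By the proof of \cite[Theorem 1.1]{BVV}, after mirroring there is a vertical arrow $a_{1-g}\to a_{-g}$ of length one. By symmetry there is a horizontal arrow $a_{g-1}\to a_g$ of length one. Take a vertically simplified basis, and suppose that the other vertical arrow is $a_g\to a'$. The path $a_{g-1}\to a_g\to a'$ must cancel in $\partial^2$ against another path of horizontal length one. That path would contain a vertical arrow leaving $a_{g-1}$, or a second vertical arrow entering $a'$, and there is neither. So the other vertical arrow is $a_{g-1}\to a_0$. The Maslov gradings follow by symmetry.
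\end{proof}

\begin{proposition}\label{prp:nine}
Suppose that $\dim\Khr(T(9))=9$ and $\det K\ne1$. Then $K$ is $T_{2,3}$, $T_{2,5}$ or $T_{3,4}$, up to mirror image.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:small}, assuming Proposition \ref{prp:nine}]
Watson \cite[Sections 4.1 and 7]{Wat} computed $\kh$ for the trefoil, $T_{2,5}$, $T_{3,4}$ and the figure eight. The dimensions are $4,8,8,8$. The least and greatest homological degrees are $(-5,0)$, $(-2,4)$, $(1,7)$ and $(0,9)$, and mirroring negates degrees. A torus knot has one strong inversion, and the two strong inversions of the figure eight are mirror images. So it remains to prove the ``only if'' statements. The first is immediate from Theorem \ref{thm:bound}.

Let $\dim\kh=8$. Then $K$ is neither trivial nor a trefoil, so $\dim\HFK(K)=5$. By Theorem \ref{thm:four} and Proposition \ref{prp:quotient}, after mirroring we have $k=0$ or $k=8$. Recall that $\dim\HF(S^3_n(K))\le\dim\Khr(T(n))$ \cite{OSbranch}.

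If $k=8$, then $\dim\Khr(T(9))=9$ by \eqref{eq:dim}. So $K$ is an L-space knot, hence fibred, and case (c) of Lemma \ref{lem:five} is excluded. Thus $\det K\neq1$, and Proposition \ref{prp:nine} applies.

If $k=0$, then $\dim\HF(S^3_n(K))\le|n|+8$ for all $n\ne0$. We use the large surgery formula \cite{OSknot}. In case (b), large surgeries of one sign have dimension $|n|+2(2g-1)$. So $g=2$, and $K$ is $T_{2,5}$ or its mirror by \cite{FRW}. In case (c), after mirroring, both vertical arrows start in Alexander grading $g$. Then the complexes $\widehat A_s$ with $|s|<g$ have zero differential and dimension $5$. This gives $4(2g-1)\le8$, which is false. Only the figure eight remains.
\end{proof}

\subsection{The quotient theta-curve}
The images of $K$ and of the axis in $S^3/h=S^3$ form a theta-curve $e_x\cup e_y\cup e_z$, where $e_z$ is the image of $K$. This labelled graph determines $(K,h)$, and $e_x\cup e_y$ is unknotted. Let $M$ be its exterior, with the meridians of the three edges as sutures. Write $H_1(M)$ multiplicatively, with generators $x,y,z$ and relation $xyz=1$. Let $\cH=\SFH(M)$, and let $\Theta\in\bZ[H_1(M)]$ be its Euler characteristic, defined up to units. We use two standard descriptions of $\cH$.

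\smallskip\noindent\emph{Arrows.}
A Heegaard diagram for $M$ is a diagram for $S^3$ with three basepoints. So $\cH$ has three Maslov gradings $\gr_x,\gr_y,\gr_z$, which agree modulo $2$. Fix $v\in\{x,y,z\}$ and count discs that may cross the basepoint $v$ but not the other two. This gives a graded free complex over a polynomial ring in one variable. Its normal form joins some elements of a homogeneous basis of $\cH$ in disjoint pairs, by \emph{$v$-arrows}.

A $v$-arrow of length $\ell\ge1$ changes the $H_1(M)$-grading by $v^\ell$. It raises $\gr_v$ by $2\ell-1$ and lowers the other two Maslov gradings by $1$. The unpaired elements give $\HFK$ of the knot obtained by deleting $e_v$, bigraded by the other two Maslov gradings. The three bases have the same gradings, and we identify them accordingly.

\smallskip\noindent\emph{Layers.}
Double an edge, say $e_z$, so as to obtain a two-component link $L$ with meridians $x,y$. Let $\omega$ be a circle around the doubled edge, with meridian $w$. It bounds a twice-punctured disc $P$, and the exterior of $L\cup\omega$ cut along $P$ is $M$. The group $\HFL(L\cup\omega)$ has three layers, in $\omega$-gradings $1,0,-1$. Decomposing along $P$ gives $M$ with two extra parallel sutures on each of $e_x$ and $e_y$. So by \cite{Juh08,Juh10} the top layer is $\cH$ tensored with two two-dimensional spaces, whose Euler characteristics are $1-x$ and $1-y$.

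By symmetry, $\Delta_{L\cup\omega}\doteq\Theta w+\upsilon\overline\Theta$, where $\upsilon$ is a unit and the bar inverts the variables. The Torres formula then gives
\begin{equation}\label{eq:torres}
\Theta+\upsilon\overline\Theta\doteq(xy-1)\Delta_L(x,y).
\end{equation}
The same statements hold for the other edges.

\smallskip
For the next three lemmas we assume the hypotheses of Proposition \ref{prp:nine}. The skein sequence gives $\dim\Khr(T(n))\le10$ for $n=8,10$. Nahm \cite[Corollary 1.4]{Nahm}, extending Dowlin's work \cite{Dow} to $\bF$, proves that $\dim\HFL(L)\le2^{l-1}\dim\Khr(L)$ for links with $l$ components. Therefore
\begin{equation}\label{eq:nahm}
\dim\HFK(T(9))\le9,\qquad\dim\HFL(T(10))\le20 .
\end{equation}

\begin{lemma}\label{lem:sfh}
We have $\dim\cH\le5$. After possibly exchanging $x$ and $y$, the knot $e_x\cup e_z$ is trivial and $J=e_y\cup e_z$ has $\det J\ne1$.
\end{lemma}

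\begin{proof}
We use Zibrowius's multicurve $\operatorname{HFT}(T)$ \cite{Zib19,Zib20,Zib23}; see \cite[Section 3]{LMZ} for a summary. It has the following properties.
\begin{itemize}
\item Its intersection number with an arc of slope $\infty$ joining two punctures is $\dim\cH$. Local systems are counted with their rank.
\item Its components are rational or special, and the special ones come in conjugate pairs of equal slope. A conjugate pair of slope $\infty$ meets the arc twice. A rational component of slope $p/q$ and rank $\rho$ meets it $\rho|q|$ times.
\item If $T(r)$ is a knot, pairing with the rational curve of slope $r$ gives $\HFK(T(r))\otimes\bF^2$. A component of slope $s\neq r$ contributes $2\rho\Delta(r,s)$ to the dimension if it is rational, and at least $4\Delta(r,s)$ if it is special.
\end{itemize}
Since $T(\infty)$ is trivial, at most one component has finite slope, and it meets the arc once. By \eqref{eq:nahm} there are at most two conjugate pairs of slope $\infty$. So $\dim\cH\le5$.

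The components of $T(8)$ are $e_x\cup e_z$ and $e_y\cup e_z$. Over $\bF$, unreduced Khovanov homology has twice the dimension of reduced. So the Batson--Seed inequality \cite{BaSe} shows that the product of the dimensions of $\Khr$ for these two knots is at most $5$. Both dimensions are odd, so one of the knots is trivial \cite{KM}.

The two-fold branched cover of $K$ is the $(\bZ/2)^2$-cover of $S^3$ branched over the theta-curve. Its first homology has odd order and so splits into eigenspaces. By transfer, $\det K$ is the product of the determinants of the three constituent knots. Hence $\det J=\det K\ne1$.
\end{proof}

Put $A=\frac12(\gr_y-\gr_z)$ and $\delta_J=\frac12(\gr_y+\gr_z)$. These induce the Alexander and diagonal gradings on $\HFK(J)$. An $x$-arrow preserves $A$. A $y$- or $z$-arrow of length $\ell$ changes $A$ by $\pm\ell$ and $\delta_J$ by $\ell-1$.

\begin{lemma}\label{lem:genusone}
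The knot $J$ is a trefoil or the figure eight. The group $\cH$ is supported in $|A|\le1$, and is one-dimensional in each of the gradings $A=\pm1$.
\end{lemma}

\begin{proof}
We have $\dim\HFK(J)\le\dim\cH\le5$ and $\det J\ne1$. So $J$ is a trefoil, or is as in case (a) or (b) of Lemma \ref{lem:five}. The $y$-arrows leave exactly one generator unpaired, and it has $\gr_z=0$. The same holds with $y$ and $z$ exchanged.

\emph{Case (b) does not occur.} In this case there are no $x$-arrows, and the Maslov gradings determine the other arrows. They form the path $a_{-g},a_{1-g},a_0,a_{g-1},a_g$. Put $\zeta=xy=z^{-1}$, $e=g-1$ and $[j]=(\zeta^j-1)/(\zeta-1)$. Up to units and inversion of the variables,
\[\Theta=1-y+y\zeta^e-y^{e+1}\zeta^e+y^{e+1}\zeta^{e+1}=1+(\zeta-1)Y,\qquad Y=y[e]+y^{e+1}\zeta^e.\]
Apply \eqref{eq:torres} to $L=T(10)$. Setting $\zeta=1$ shows that $\upsilon=-\zeta^j$ for some $j$. So
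\[\Delta_L\doteq-[j]+Y+\zeta^{j-1}\overline Y.\]

The Euler characteristic of $\HFL(L)$ is $(1-x)(1-y)\Delta_L$. Replacing $(x,y)$ by $(-x,-y)$ turns it into
\[\Pi=\big(y+1+\zeta+\zeta y^{-1}\big)\big(-[j]-y[e]+(-y)^{e+1}\zeta^e+\text{negative powers of }y\big).\]
The coefficients of $\Pi$ sum to $\pm2\det L=\pm20$. By \eqref{eq:nahm} they all have the same sign. The coefficient of $y^2\zeta^0$ is $-1$, and that of $y^{e+2}\zeta^e$ is $(-1)^{e+1}$. So $e$ is even, and the sum is $4(-j-2e-2)=-20$. Thus $j=3-2e<0$. But then the coefficient of $y\zeta^{-1}$ is $+1$, a contradiction.

\emph{The remaining cases.} Now $J$ has genus one. If there is no $x$-arrow we are done. Otherwise $J$ is a trefoil, $\dim\cH=5$, and we must show that the single $x$-arrow lies in $A=0$. Its ends have opposite parities and the same value of $A$. The two $y$-arrows and two $z$-arrows form either an alternating path, or an alternating $4$-cycle and an isolated vertex.

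Suppose they form a path $p_0,\dots,p_4$. After reversing the path, the $x$-arrow joins $p_0$ to $p_3$. Then $p_1,p_2,p_4$ generate $\HFK(J)$. By parity, $A(p_1)=0$ and $A(p_2)=-A(p_4)=\pm1$. Also $s=A(p_3)=A(p_0)$ is non-zero. The two arrows of the path at $p_3$ have the different lengths $|s-1|$ and $|s+1|$. Hence $\delta_J(p_2)\ne\delta_J(p_4)$, which is false for a trefoil.

So there is a $4$-cycle, and it is a parallelogram in $H_1(M)$. The $x$-arrow cannot join two of its vertices, so it joins a vertex $p$ to the isolated one. By parity, the vertex opposite to $p$ has $A=0$ and the other two have $A=1$ and $A=-1$. Therefore $A(p)=0$.
\end{proof}

\begin{lemma}\label{lem:fibre}
The theta-curve is isotopic to the union of $J$ and an arc $e_x$ properly embedded in a fibre surface of $J$.
\end{lemma}

\begin{proof}
\emph{Step 1: some fibre has interior disjoint from $e_x$.} Double the edge $e_x$ to get $L\cup\omega$, with exterior $E$ and meridians $y,z,w$. This link is non-split. Define $\phi,\psi\in H^1(E)$ by $\phi(y,z,w)=(1,-1,0)$ and $\psi(y,z,w)=(0,0,1)$. On $\cH$, the class $\phi$ measures $A$. For a class $\xi$, let $m(\xi)$ be its maximum on the support of $\HFL(L\cup\omega)$. By \cite{OSnorm}, the Thurston norm satisfies
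\[\|\xi\|+|\xi(y)|+|\xi(z)|+|\xi(w)|=2m(\xi).\]

By Lemma \ref{lem:genusone}, $\phi$ has breadth $4$ on the top layer, and both extremal groups are one-dimensional. The same holds for the bottom layer. By \eqref{eq:torres} for the edge $e_x$, the Euler characteristics of these two layers agree when $yz=1$. So they span the same interval of values of $\phi$, and by symmetry this interval is $[-2,2]$.

The formula above gives $m(\phi+\varepsilon\psi)+m(\phi-\varepsilon\psi)\ge2m(\phi)+\varepsilon$ for all $\varepsilon>0$. Hence the maximum of $\phi$ is not attained only in the middle layer. So $m(\phi)=2$ and $\|\phi\|=2$.

Choose a norm-minimizing surface dual to $\phi$, without sphere components. We may assume that it has one boundary curve on each component of $L$ and none on $\omega$. We may also assume that it meets $P$ in one arc together with circles parallel to $\omega$. Cutting along $P$ gives a surface in $M$ with Euler characteristic $-1$. Its boundary consists of a longitude of $J$ and some meridians of $e_x$. No component is a disc or a sphere, so the component $F$ containing the longitude has $\chi(F)\ge-1$. Capping off its meridians gives a Seifert surface for the genus one knot $J$. So $F$ has no such meridians and has genus one. It is therefore a fibre.

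\emph{Step 2: the arc is parallel into $F$.} Decompose $M$ along $F$, with either orientation. By \cite[Theorem 1.3]{Juh08} and the adjunction inequality of \cite[Section 4]{Juh10}, the resulting sutured Floer groups are the parts of $\cH$ in two $A$-gradings, and $\cH$ is supported between these gradings. They are $1-\chi(F)=2$ apart, because $\partial F$ meets the sutures twice. So both groups are one-dimensional. Both decompositions are irreducible, so they are products \cite[Theorem 9.7]{Juh08}.

Their common underlying manifold $N$ is $F\times[0,1]$ with a neighbourhood of $e_x$ removed. The ends $p,q$ of $e_x$ lie on $\partial F\times\{\frac12\}$. The old sutures divide $\partial F\times[0,1]$ into two rectangles $B_p$ and $B_q$, punctured at $p$ and $q$. Write $F_i=F\times\{i\}$. The two product structures have ends
\[(F_0\cup B_p,\ F_1\cup B_q)\qquad\text{and}\qquad(F_0\cup B_q,\ F_1\cup B_p).\]
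Hence $\pi_1N=\pi_1F_0*\langle m_p\rangle=\pi_1F_0*\langle m_q\rangle$, where $m_p$ and $m_q$ encircle the punctures.

In the first product structure, take the product disc over the vertical segment of $B_q$ that runs from $q$ to $F_0$. It runs once along $e_x$. It meets $F_0\cup B_p$ in an embedded arc $\beta$ from the puncture $p$ to $\partial F_0$. So $m_q=\gamma m_p^{\pm1}\gamma^{-1}$, where $\gamma$ is the class of $\beta$. Since $\pi_1F_0$ and $m_q$ generate $\pi_1F_0*\langle m_p\rangle$, the normal form for free products gives $\gamma\in\pi_1F_0\cdot\langle m_p\rangle$.

Thus $\beta$ can be homotoped, and hence isotoped, off the vertical segment from $p$ to $F_1$. We may then take $\beta$ to run straight from $p$ to $F_0$ and continue as an embedded arc in $F_0$. The product disc guides an isotopy of $e_x$ onto this arc, during which the ends move along meridians of $J$.
\end{proof}

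\begin{proof}[Proof of Proposition \ref{prp:nine}]
We count the theta-curves consisting of a genus one fibred knot $J$ and an arc in its fibre, such that the other two constituent knots are trivial. The arc must be essential, since otherwise one of those knots is isotopic to $J$. Both are then parallel to the curve $c$ in the fibre that is disjoint from the arc. So $c$ is unknotted. Let $r$ be its surface framing.

Surgery on $c$ with coefficient $r\pm\frac12$ changes the monodromy by two Dehn twists. For one choice of sign, the result is a lens space $\pm L(2|r|+1,2)$ containing a genus one fibred knot. This lens space is therefore the two-fold branched cover of a closed $3$-braid. By \cite{HR}, the branch set is the twist knot of determinant $2|r|+1$. That knot has braid index at least $4$ when $|r|\ge4$ \cite{Mur}. Hence $|r|\le3$.

The framing is the value of the Seifert form on $[c]$. For a trefoil the form is $\pm(a^2+ab+b^2)$, so $|r|\in\{1,3\}$. For the figure eight it is $a^2+ab-b^2$, so $r=\pm1$. In each case the classes with a given value form a single orbit under the monodromy and $-1$. The elliptic involution of the fibre extends to $S^3$, preserves the arc, and exchanges $e_y$ with $e_z$. So there are at most two such labelled theta-curves for each of the three knots $J$. They determine a set of at most six strongly invertible knots, closed under mirroring. By Lemmas \ref{lem:sfh}--\ref{lem:fibre}, this set contains every knot satisfying the hypotheses.

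For $T_{2,3}$, $T_{2,5}$ and $T_{3,4}$, the invariant $\kh$ is thin of dimension at most $8$ \cite[Section 4.1]{Wat}. So $|k|=\dim\kh$, and $k>0$ because these knots have no negative L-space surgeries. By \eqref{eq:dim} they satisfy the hypotheses. Together with their mirrors they exhaust the set.
\end{proof}

\section{Distinguishing strong inversions}\label{sec:same}

To prove Theorem \ref{thm:same} we construct knots for which one surgery has a symmetry exchanging two strong inversions, although the knot has no such symmetry. The construction is an equivariant form of a classical way to produce knots with a common surgery \cite{Bra}.

\subsection{A symmetric link}
Let $t=Q_{1/3}+Q_{-1/3}+Q_1$ be the pretzel tangle with three vertical columns, of $3$, $-3$ and $1$ crossings. Place it in $D^2\times[0,1]$, with the interval vertical and the ends at $\{\pm\frac12\}\times\{0,1\}$. We may take it to be invariant under $(w,s)\mapsto(\bar w,1-s)$. Its two strands are unknotted and join diagonally opposite ends.

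Stack four copies of $t$ in $D^2\times\mathbb{R}/4\bZ$. Embed this solid torus in $S^3\subset\mathbb{C}^2$ by
\[(w,s)\mapsto(1+|w|^2)^{-1/2}\big(we^{\pm i\pi s},\,e^{i\pi s/2}\big),\]
choosing the sign so that the twisting cancels the four crossings $Q_1$. The result is a link $L=c_1\cup c_2$, with unknotted components and linking number zero. It is invariant under
\[\sigma(z_1,z_2)=(-z_1,iz_2),\qquad h_1(z_1,z_2)=(\bar z_1,\bar z_2),\qquad h_2=\sigma h_1\sigma^{-1}.\]
These maps generate a dihedral group of order eight. The map $\sigma$ exchanges the components. The involutions $h_1$ and $h_2$ commute, and each is a strong inversion of both components. Each $h_i$ permutes the four copies of $t$ freely.

\begin{lemma}\label{lem:link}
The link $L$ is hyperbolic. No orientation preserving homeomorphism of $(S^3,c_1,c_2)$ conjugates $h_1$ to $h_2$, even up to isotopy.
\end{lemma}

\begin{proof}
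The two-fold branched cover of $L$ is a graph manifold with five pieces. Each copy of $t$ lifts to a Seifert space over a disc with two exceptional fibres of order three. The rest lifts to a circle bundle over a four-holed sphere. On the boundary of a copy of $t$, the first fibre comes from the curve separating the left ends from the right ends. The second comes from the curve separating the top ends from the bottom ends. These slopes differ, so this is the JSJ decomposition, and the four Conway spheres are unique up to isotopy \cite{BoSi}.

The link $L$ is arborescent. A non-hyperbolic arborescent link bounds an unknotted band, or has two parallel components, or is a pretzel link $P(p,q,r,-1)$ \cite[Theorem 1.5]{FG}. The first and third cases are excluded by the branched cover. In the second case $L$ would be the unlink, which is excluded as well.

Suppose that $f$ preserves each component and conjugates $h_1$ to $h_2$. We may assume that $f$ permutes the four copies of $t$, and so acts on the $4$-cycle that they form. The group $\langle\sigma,h_1\rangle$ maps isomorphically onto the symmetry group of this cycle. The element corresponding to $f$ is not in the abelian group $\langle h_1,h_2\rangle$, so it exchanges the components. Composing $f$ with its inverse gives a homeomorphism that preserves each copy of $t$ and exchanges $c_1$ with $c_2$.

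On the boundary of $t$, this homeomorphism preserves both fibre slopes, exchanges the two top ends, and exchanges the two bottom ends. So it is isotopic there to the rotation about the vertical axis. It follows that $t$ is isotopic relative to the boundary to $Q_1+Q_{-1/3}+Q_{1/3}$. Add $Q_{1/5}+Q_{1/7}$ and close up. We obtain equivalent Montesinos links whose sequences of fractions modulo $1$ are $(\frac13,\frac23,\frac15,\frac17)$ and $(\frac23,\frac13,\frac15,\frac17)$. These are not related by a cyclic permutation or a reversal, contrary to the classification of Montesinos links \cite[Chapter 12]{BZ}.
\end{proof}

\subsection{The knots}
For odd $n>0$, let $K_n$ be the image of $c_1$ under $\frac1n$-surgery on $c_2$. This is a knot in $S^3$, and $h_1,h_2$ extend to strong inversions on it. Let $T_1,T_2$ be the quotient tangles, with the braid-like orientation of \cite{Wat}.

\begin{lemma}\label{lem:summand}
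For $i=1,2$, the rational summand of $\cD_1(T_i)$ is $\cD_1(Q_0)$, with no shift in bigrading.
\end{lemma}

\begin{proof}
Perform the usual ribbon move on $t$, using a band that passes above the columns $3$ and $-3$. It cancels these columns and splits off a trivial circle. This gives a concordance from $t$ to $Q_1$ in which one strand changes only by isotopy. Passing the band below the columns does the same for the other strand.

Make these moves $h_i$-equivariantly in the four copies of $t$, always attaching the band to $c_1$. We get an equivariant concordance of $c_1$ in the complement of $c_2$, which is a product near the axis. At its far end the link is trivial. After the surgery it becomes an equivariant concordance from $K_n$ to the trivial knot.

In the quotient this is a concordance of the edge $e_z$ that fixes the other two edges. Doubling it gives a concordance, relative to the boundary, from $T_i$ to an integer tangle $Q_j$. Then $T_i(j)$ is concordant to the unlink, so its determinant $|j|$ is zero.

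As in \cite{LZ}, the concordance and its reverse induce grading preserving maps $\bullet\to\cD(T_i)\to\bullet$. The composite is $0$ or the identity. Closing up with $Q_\infty$ turns it into the map of a concordance between knots. Such a map is an isomorphism on Bar-Natan homology once $H$ is inverted, by Rasmussen's argument \cite{Ras}; see \cite[Section 3]{LS} for arbitrary coefficients. So the composite is the identity. Thus $\cD(Q_0)$ is a summand of $\cD(T_i)$, and we take cones of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:same}]
For large $n$, Thurston's Dehn filling theorem shows that $K_n$ is hyperbolic. The core of the surgery is its unique shortest geodesic, and the length of this geodesic tends to zero. So infinitely many of the $K_n$ are distinct. Moreover, the symmetry group of $K_n$ is identified with the group of symmetries of $S^3\smallsetminus L$ that preserve both cusps and the filling slope (compare \cite{Koj}). An orientation preserving such symmetry fixes two slopes on each cusp, one of which is the longitude. So it acts by $\pm1$ on each cusp and extends to $(S^3,c_1,c_2)$. By Lemma \ref{lem:link}, $h_1$ and $h_2$ are inequivalent strong inversions on $K_n$.

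Since the linking number is zero, $S^3_{1/n}(K_n)$ is the result of $\frac1n$-surgery on both components of $L$. The map $\sigma$ extends to this manifold, preserves its orientation, and conjugates $h_1$ to $h_2$. Hence the knots $T_1(\frac1n)$ and $T_2(\frac1n)$ are isotopic. As $n$ is odd, their orientations restrict to the braid-like orientations of the $T_i$.

Write $\cD_1(T_i)=\cD_1(Q_0)\oplus\mathbf{S}_i$. The minimal complex of $Q_{-1/n}$ has one object $\circ$ and $n$ objects $\bullet$. Let $W$ be the bigraded vector space spanned by the latter. Filtering by these objects gives a spectral sequence from $\cK_0(\mathbf{S}_i)\otimes W$ to $\cK_{1/n}(\mathbf{S}_i)$, because $\cK_\infty(\mathbf{S}_i)=0$. It collapses, since the two dimensions agree by Theorem \ref{thm:KWZ}. As $Q_0(\frac1n)$ is the trivial knot,
\[\Khr\big(T_i(\tfrac1n)\big)\cong\bF^{(0,0)}\oplus\big(\cK_0(\mathbf{S}_i)\otimes W\big).\]
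Comparing Poincar\'e polynomials gives $\cK_0(\mathbf{S}_1)\cong\cK_0(\mathbf{S}_2)$ as bigraded spaces.

The absolute $\delta$-grading of \cite[Section 7]{Wat} is normalized by the generator of $\Khr(T_i(\infty))$. This generator comes from the summand $\cD_1(Q_0)$, which is the same for both $i$. Hence $\kh(K_n,h_1)\cong\kh(K_n,h_2)$ with their absolute bigradings.
\end{proof}

\section{Questions}\label{sec:questions}

Equality in Theorem \ref{thm:bound} holds for every non-trivial knot computed in \cite{Wat} that is alternating. It does not hold in general: the two strong inversions on $9_{46}$ give dimensions $16$ and $28$ \cite{KWZstrong}.

\begin{question}
Is $\dim\kh(K,h)=2(\det K-1)$ for every prime alternating knot $K$ and every strong inversion $h$?
\end{question}

The proof of Theorem \ref{thm:small} depends on $\cH$ having at most five generators, and we have not carried it further.

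\begin{question}
Which strongly invertible knots have $\dim\kh=12$?
\end{question}

\end{document}
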